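\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\par\noindent\emph{#1}\ }

\title{A short proof of the semiclassical resolvent estimates\\
for Kramers-Fokker-Planck type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{11.5cm}
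\small
\begin{center}\bf R\'esum\'e\end{center}
Nous red\'emontrons les estimations de r\'esolvante de H\'erau,
Sj\"ostrand et Stolk. Une identit\'e d'\'energie, appliqu\'ee \`a
trois multiplicateurs, fournit une in\'egalit\'e sous-elliptique
globale. Un passage \`a la limite faible permet de conclure.

\begin{center}\bf Abstract\end{center}
We reprove the resolvent estimates of H\'erau, Sj\"ostrand and Stolk
for their whole class of pseudodifferential operators. One energy
identity, applied with three multipliers, gives a subelliptic
inequality on all of phase space. A weak limit then produces the
quadratic models. The proof uses no exponential weight, complex
deformation, variable metric or Fefferman-Phong inequality, and no
local estimates have to be glued.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The return to equilibrium in a linear kinetic equation is governed by
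the spectrum of the generator near the imaginary axis. Since the
generator is not selfadjoint, one also needs bounds on its resolvent.
For the Kramers-Fokker-Planck equation such bounds were found by
H\'erau and Nier \cite{HN}. H\'erau, Sj\"ostrand and Stolk \cite{HSS}
then obtained precise estimates in the low temperature limit, for a
class of pseudodifferential operators containing this example.

The proof in \cite{HSS} occupies Sections 2--10 of that paper. A
bounded escape function is assembled from two constructions. Near the
critical points it defines weighted spaces of holomorphic functions,
where the theory of elliptic quadratic operators \cite{Sj} is
localized by $\overline\D$-estimates. Elsewhere it serves as a
multiplier in a Weyl-H\"ormander calculus adapted to the symbol. The
four resulting estimates are then glued together.

Exponential weights in phase space remain the main tool in the
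extensions by H\'erau, Hitrik and Sj\"ostrand \cite{HHS}, Hitrik and
Pravda-Starov \cite{HP2,HP3} and, recently, Malkov \cite{Ma}. These
works allow more degeneracy at the critical points than we do. The
first treats second order differential operators, and the others
require the real part of the symbol to be elliptic at infinity. The
multiplier half of \cite{HSS} was developed by H\'erau and
Pravda-Starov \cite{HePS}. For kinetic operators one can also use
hypocoercivity, as in \cite{De}, or a parametrix of the semigroup, as
in \cite{ABL}. Our purpose is to prove the general resolvent theorem
of \cite{HSS} with the Weyl calculus of the constant metric only.

\medskip
The model is the Kramers-Fokker-Planck operator on $\R^{2n}_{x,v}$,
\begin{equation}\label{KFP}
P_{\rm KFP}=v\cdot h\D_x-V'(x)\cdot h\D_v
 +\frac\gamma2\bigl(-h^2\Delta_v+v^2-hn\bigr),
\end{equation}
with friction $\gamma>0$ and a smooth real potential $V$. Its
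quadratic approximation at a critical point $x_j$ of $V$ is obtained
by putting $h=1$ and replacing $V'(x)$ by $V''(x_j)x$.

\begin{theo}[{\cite[Theorem 1.1]{HSS}}]\label{mainFP}
Let $V$ be a Morse function with $\D^\alpha V$ bounded for each
$|\alpha|\ge2$ and $\liminf_{|x|\to\infty}|V'(x)|>0$. Then
conclusions a) and b) of Theorem \ref{main} below hold for
$P_{\rm KFP}$ and its quadratic approximations.
\end{theo}

For the general statement, let $p=p_1+ip_2\in C^\infty(\R^{2n})$ with
$p_1\ge0$ and $p_2$ real, and let $P=p^w(x,hD)$ be its semiclassical
Weyl quantization. We write
$H_fg=\{f,g\}=f'_\xi\cdot g'_x-f'_x\cdot g'_\xi$.

\medskip\noindent
{\bf Hypothesis at the critical points.} The symbol $p$ and its
differential vanish on a finite set $\cC=\{\rho_1,\dots,\rho_N\}$. For
some $\eps_0>0$ we have, in a neighborhood of $\cC$,
\begin{equation}\tag{H1}
p_1+\eps_0H_{p_2}^2p_1\sim\dist(\cdot,\cC)^2 .
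\end{equation}

\noindent
{\bf Hypotheses at infinity.} There is a smooth function
$\lambda\ge1$ on $\R^{2n}$ such that, for all $|\alpha|\ge1$ and
$|\beta|\ge2$,
\begin{gather}
\D^\alpha\lambda=\cO(1),\tag{H2}\\
p=\cO(\lambda^2),\quad \D^\alpha p=\cO(\lambda),\quad
\D^\beta p_1=\cO(1),\quad
\D^\alpha H_{p_2}p_1=\cO(\lambda),\tag{H3}
\end{gather}
and, outside each neighborhood of $\cC$,
\begin{equation}\tag{H4}
p_1+\eps_0H_{p_2}^2p_1\sim\lambda^2 .
\end{equation}
These are the hypotheses of \cite{HSS}, except that (H2) and (H3) are
weaker here: we do not ask further $\xi$-derivatives to gain powers of
$\lambda^{-1}$.

Let $Q_j$ be the quadratic form with
$p(\rho_j+X)=Q_j(X)+\cO(|X|^3)$. The quadratic approximation of $P$ at
$\rho_j$ is $P_j=Q_j^w(x,D)$. The eigenvalues of these operators form
the set
\[
\Sigma=\{z\in\C;\ P_jw=zw\text{ in }\cS'\text{ for some $j$ and some }
0\ne w\in L^2\}.
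\]

\begin{theo}[{\cite[Theorem 1.2]{HSS}}]\label{main}
Under {\rm(H1)--(H4)} one can find $c,C'>0$ such that the following
holds for each $C\ge1$.
\begin{description}
\item[a)] Given a neighborhood $\Omega$ of $\Sigma$, there are
$h_0,C''>0$ with
\[
h\norm u\le C''\norm{(P-hz)u},\qquad u\in\cS,
\]
whenever $0<h\le h_0$, $|z|\le C$ and $z\notin\Omega$.
\item[b)] There is $h_1>0$ with
\[
|z|^{1/3}h^{2/3}\norm u\le C'\norm{(P-z)u},\qquad u\in\cS,
\]
whenever $0<h\le h_1$, $|z|\ge Ch$ and $\Re z\le c|z|^{1/3}h^{2/3}$.
\end{description}
\end{theo}

The elements of $\Sigma$ are the numbers listed explicitly in
\cite[Proposition 5.1]{HSS}; see \cite[Theorem 1.2.2]{HP1}. We shall
need neither that formula nor the discreteness of $\Sigma$. The
eigenvalue expansions and the large time asymptotics, which are treated
in \cite{HSS} after Theorem \ref{main}, are not considered here.

\medskip
The idea of the proof is as follows. A dilation turns $P/h$ into an
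operator $L=A+iB$ with Planck constant $1$. We pair $(L-is)u$,
$s\in\R$, with three multipliers: a weight, the operator $A$, and the
bracket of the symbols of $B$ and $A$ divided by the weight. The third
is a version of the multiplier of \cite{HSS,HePS}. There it is cut off
to the region where the real part of the symbol is small, and this
cutoff is what calls for an adapted metric. We leave it uncut and
unbounded. This costs a factor $\norm{Au}$, which the second
multiplier controls. The resulting inequality is valid on the whole
phase space, critical points included, and gives b) for large $|z|/h$.
For bounded $|z|/h$ it keeps a fixed part of the mass of any quasimode
within $\cO(h^{1/2})$ of $\cC$. A weak limit is then a nonzero
eigenfunction of some $P_j$, which gives the rest of the theorem.

The ingredients have known origins. Combining a commutator estimate
with an estimate of the diffusion term to reach the exponent $2/3$ is
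the method of Bouchut \cite{Bo} for the kinetic Fokker-Planck equation
without potential; see also \cite{Al}. We carry it over to general
symbols by using, in place of the Fourier transform, the wave packets
of C\'ordoba and Fefferman \cite{CF}. These underlie the Wick calculus
\cite{Le}, applied to related problems in \cite{HePS,HP3}. Rescaling
and extracting a weak limit is a standard compactness device. What we
add is the observation that the three inequalities close uniformly in
$h$ under (H1)--(H4), and that no resolvent estimate for the quadratic
models is then required.

Section \ref{secW} collects the calculus, and Section \ref{secG}
proves the global inequality. The weak limit is taken in Section
\ref{secL}. In Section \ref{secQ} we check that $\Sigma$ lies in the
open right half-plane. Theorems \ref{main} and \ref{mainFP} are deduced
in Sections \ref{secP} and \ref{secFP}.

\section{Review of Weyl calculus and wave packets}\label{secW}

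Points of $\R^{2n}$ are written $X=(x,\xi)$, $Y=(y,\eta)$, and
$\sigma(X,Y)=\xi\cdot y-x\cdot\eta$. We denote by $\Op(f)=f^w(x,D)$
the Weyl quantization with $h=1$.

An \emph{order function} is a continuous $\omega>0$ with
$\omega(X)\le C\seq{X-Y}^{N_0}\omega(Y)$ for some $C,N_0$. Lipschitz
functions $\ge1$ are order functions, and so are sums, products and
real powers of order functions. We write $f\in S(\omega)$ if
$|\D^\alpha f|\le C_\alpha\omega$ for all $\alpha$, and
$\D^kf\in S(\omega)$ if all derivatives of $f$ of order $k$ are in
$S(\omega)$. Symbols and order functions may depend on a parameter such
as $h$. All constants, including those implied by $\lesssim$ and $\cO$,
are then uniform in the parameter.

For $f\in S(\omega_1)$ and $g\in S(\omega_2)$, the operators $\Op(f)$,
$\Op(g)$ act on $\cS$ and on $\cS'$, and their product has the symbol
\[
f\sharp g=e^{iJ}(f\otimes g)|_{Y=X},\qquad J=\tfrac12\sigma(D_X,D_Y).
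\]
For any order functions, $e^{itJ}$ is bounded on
$S(\omega_1\otimes\omega_2)$ uniformly in $0\le t\le1$. See
\cite[Theorems 4.16--4.18]{Zw} or \cite[Chapter 7]{DS}. Taylor's
formula in $t$, with remainder
$\int_0^1(1-t)^{k-1}e^{itJ}(iJ)^k\,dt$ for $k=1,2$, therefore gives
\begin{align}
\D f\in S(\omega_1),\ \D g\in S(\omega_2)
&\ \Longrightarrow\ f\sharp g-fg\in S(\omega_1\omega_2),\label{c1}\\
\D^2f\in S(\omega_1),\ \D^2g\in S(\omega_2)
&\ \Longrightarrow\ f\sharp g-fg-\tfrac1{2i}\{f,g\}
 \in S(\omega_1\omega_2).\label{c2}
\end{align}

Let $\phi_X(y)=\pi^{-n/4}e^{iy\cdot\xi-|y-x|^2/2}$ and
$Tu(X)=(2\pi)^{-n/2}(u,\phi_X)$. By Plancherel's formula $T$ is an
isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$, and it maps $\cS$ into
$\cS$. For a given $u\in\cS$ we put
\[
I(f)=\int f\,|Tu|^2\,dX,\qquad
\norm u_\omega=\norm{\omega Tu}=I(\omega^2)^{1/2}.
\]
The next lemma is a weighted form of the classical comparison between
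quantization and multiplication \cite{CF}.

\begin{lemma}\label{lemW}
Let $\omega,\omega'$ be order functions, $\D f\in S(\omega)$ and
$r\in S(\omega)$. For $u\in\cS$ we have
\begin{gather}
\norm{\Op(r)u}_{\omega'}\lesssim\norm u_{\omega\omega'},\label{w1}\\
(\Op(f+r)u,u)=I(f)+\cO(I(\omega)).\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $X$ and consider the symbol $f_X=f+r-f(X)$. Since $u=T^*Tu$,
\[
e(X):=T\Op(f+r)u(X)-f(X)Tu(X)
=(2\pi)^{-n}\int(\Op(f_X)\phi_Y,\phi_X)\,Tu(Y)\,dY.
\]
A Gaussian integration gives
\[
|(\Op(f_X)\phi_Y,\phi_X)|=\pi^{-n}\Bigl|\int f_X(Z)\,
e^{-|Z-\frac{X+Y}2|^2}e^{i\sigma(Z,X-Y)}\,dZ\Bigr|.
\]
By assumption, and by the mean value theorem when $\alpha=0$, we have
$|\D^\alpha f_X(Z)|\le C_\alpha\omega(X)\seq{Z-X}^{N_0+1}$. Integrating
by parts with $\seq{X-Y}^{-2}(1-\Delta_Z)$, we find that the last
integral is $\cO(\omega(X)\seq{X-Y}^{-k})$ for every $k$. As
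$\omega\omega'$ is an order function, $\omega'|e|$ is bounded by a
constant times the convolution of $\omega\omega'|Tu|$ with
$\seq{\cdot}^{-2n-1}$. Hence
$\norm{\omega'e}\lesssim\norm u_{\omega\omega'}$.

For $f=0$ this is \eqref{w1}. For $\omega'=\omega^{-1/2}$ it gives
$|(e,Tu)|\lesssim I(\omega)$, which is \eqref{w2}.
\end{proof}

\section{Global subelliptic estimate}\label{secG}

\subsection{The rescaled symbol}

Fix a function $d$ which is smooth and positive outside $\cC$, equal to
$|\rho-\rho_j|$ near each $\rho_j$, and equal to $\lambda$ outside a
compact set. Both $p$ and $H_{p_2}p_1$ vanish to second order on $\cC$,
so the hypotheses give, on all of $\R^{2n}$,
\begin{equation}\label{hypd}
p_1+\eps_0H_{p_2}^2p_1\sim d^2,\quad |p|\lesssim d^2,\quad
|\nabla p|+|\nabla H_{p_2}p_1|\lesssim d,\quad \lambda\lesssim1+d.
\end{equation}

Let $0<h\le1$. The unitary dilation $u\mapsto h^{n/4}u(h^{1/2}\cdot)$
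transforms $P$ into $hL$, where
\[
L=A+iB=\Op(a)+i\Op(b),\qquad (a+ib)(X)=h^{-1}p(h^{1/2}X),
\]
with $a\ge0$ and $b$ real. Put $q=\{b,a\}$. Then $q$ and $\{b,q\}$ are
obtained from $H_{p_2}p_1$ and $H_{p_2}^2p_1$ by the same rescaling as
$a+ib$ from $p$. We shall use the weights
\[
m(X)=\bigl(1+h^{-1}d(h^{1/2}X)^2\bigr)^{1/2},\qquad
\mu=(1+a)^{1/2},\qquad \ell=1+h^{1/2}m.
\]

\begin{lemma}\label{lemS}
Uniformly in $h$, the weights $m,\mu,\ell$ are order functions with
$\mu+\ell\lesssim m$, and
\begin{gather}
m^\tau\in S(m^\tau),\qquad \D m^\tau\in S(m^{\tau-1})
 \qquad(\tau\in\R),\label{s1}\\
a\in S(\mu^2),\qquad \D a\in S(\mu),\qquad
b\in S(m^2),\qquad q\in S(\mu m),\label{s2}\\
\D b,\ \D q\in S(m),\qquad \D^2b,\ \D^2q\in S(\ell),\label{s3}\\
m^2\lesssim\mu^2+\eps_0\{b,q\}.\label{s4}
\end{gather}
\end{lemma}

\begin{proof}
When $h^{1/2}X$ is near $\rho_j$ we have $m=\seq{X-h^{-1/2}\rho_j}$.
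Away from $\cC$ the function $d$ is bounded below, so by (H2) each
derivative of positive order of $(h+d^2)^{1/2}$ is uniformly bounded
there. In both regions we get $\D m\in S(1)$. Thus $m$ and $\ell$ are
order functions, and the chain rule gives \eqref{s1}.

The rescaling multiplies derivatives of order $k$ by $h^{k/2-1}$. For
$k\le1$ we use \eqref{hypd}, which yields \eqref{s4},
$a+|b|\lesssim m^2$ and $|\nabla b|+|\nabla q|\lesssim m$. For $k\ge2$
we use (H3) and $\lambda(h^{1/2}X)\lesssim\ell\le2m$. This yields
\eqref{s3} and $\D^2a\in S(1)$.

Finally, minimizing $0\le a(X)+\nabla a(X)\cdot Y+C|Y|^2$ over $Y$
gives the familiar inequality $|\nabla a|^2\lesssim a$. So $\mu$ is
uniformly Lipschitz and $\D a\in S(\mu)$. The rest of \eqref{s2}
follows.
\end{proof}

\subsection{Estimate on the imaginary axis}

\begin{prop}\label{propI}
For $h$ small enough, and uniformly in $s\in\R$,
\[
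\norm u_{m^{2/3}}\lesssim\norm{(L-is)u}+\norm u,\qquad u\in\cS.
\]
\end{prop}

\begin{proof}
We must show that $E\lesssim R$, where
\[
E=\norm u_{m^{2/3}},\qquad F=\norm u_{\mu m^{1/3}},\qquad
R=\norm{(L-is)u}+\norm u.
\]
The operator $B-s$ is symmetric on $\cS$. Hence, for any $M$ with real
Weyl symbol,
\begin{equation}\label{id}
2\Re((L-is)u,Mu)=2\Re(Au,Mu)-(i[B,M]u,u).
\end{equation}
The left side has modulus at most $2R\norm{Mu}$. We make three choices
of $M$, taking all symbol estimates from Lemma \ref{lemS}.

\step{The multiplier $M=\Op(m^{2/3})$.}
By \eqref{w1}, $\norm{Mu}\lesssim E$. By \eqref{c1}, the symbol of $MA$
is $m^{2/3}a$ modulo $S(\mu m^{-1/3})$, and that of $[B,M]$ is in
$S(m^{2/3})$. Moreover $\D(m^{2/3}a)\in S(\mu m^{2/3})$, because
$\mu\lesssim m$. So \eqref{id} and \eqref{w2}, with
$\omega=\mu m^{2/3}$, give
\[
F^2=I(m^{2/3}a)+I(m^{2/3})\lesssim RE+I(\mu m^{2/3}).
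\]
By the Cauchy-Schwarz inequality,
$I(\mu m^{2/3})\le F\,I(m^{2/3})^{1/2}\le F(RE)^{1/2}$. Therefore
\begin{equation}\label{e1}
F\lesssim(RE)^{1/2}.
\end{equation}

\step{The multiplier $M=A$.}
By \eqref{c1} the symbol of $[B,A]$ is in $S(\mu m)$. Since
$I(\mu m)\le EF$, we get $\norm{Au}^2\lesssim R\norm{Au}+EF$ from
\eqref{id} and \eqref{w2}. Therefore
\begin{equation}\label{e2}
\norm{Au}\lesssim R+(EF)^{1/2}.
\end{equation}

\step{The multiplier $M=\Op(g)$, $g=m^{-2/3}q$.}
Here $g\in S(\mu m^{1/3})$, so $\norm{Mu}\lesssim F$ and \eqref{id}
gives
\begin{equation}\label{up}
|(i[B,M]u,u)|\lesssim(R+\norm{Au})F.
\end{equation}
We have $\D g=m^{-2/3}\D q+q\,\D m^{-2/3}\in S(m^{1/3})$, hence also
$\D^2g\in S(m^{1/3})$. By \eqref{c2}, the symbol of $i[B,M]$ equals,
modulo $S(\ell m^{1/3})$,
\[
\{b,g\}=m^{-2/3}\{b,q\}+q\{b,m^{-2/3}\}.
\]
The last term is in $S(\mu m\cdot m\cdot m^{-5/3})=S(\mu m^{1/3})$. As
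for the first, \eqref{s3} shows that $\{b,q\}\in S(m^2)$ and
$\D\{b,q\}\in S(\ell m)$, so that
$\D(m^{-2/3}\{b,q\})\in S(\ell m^{1/3})$. We may thus apply \eqref{w2}
with
\[
\omega=(\mu+\ell)m^{1/3}\le2\mu^2m^{2/3}+h^{1/2}m^{4/3},
\]
and we obtain
\[
(i[B,M]u,u)=I(m^{-2/3}\{b,q\})+\cO(F^2+h^{1/2}E^2).
\]
Multiplying \eqref{s4} by $m^{-2/3}$ and applying $I$, we also have
$E^2\lesssim F^2+\eps_0I(m^{-2/3}\{b,q\})$. For small $h$ the term
$h^{1/2}E^2$ can be absorbed, and \eqref{up} leaves
\begin{equation}\label{e3}
E^2\lesssim(R+\norm{Au}+F)F.
\end{equation}

\step{End of the proof.}
We may assume $R\le E$. Then \eqref{e1} and \eqref{e2} give
$R+\norm{Au}+F\lesssim R^{1/4}E^{3/4}$. Inserting this and \eqref{e1}
in \eqref{e3}, we find $E^2\lesssim R^{3/4}E^{5/4}$, that is,
$E\lesssim R$.
\end{proof}

\subsection{Estimate for all $z$}

\begin{prop}\label{propZ}
There is $C_0\ge1$ such that for small $h$, all $z\in\C$ and all
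$u\in\cS$,
\begin{equation}\label{key}
\norm u_{m^{2/3}}+|z|^{1/3}\norm u
\le C_0\bigl(\norm{(L-z)u}+(1+(\Re z)_+)\norm u\bigr).
\end{equation}
\end{prop}

\begin{proof}
Write $z=t+is$ and $R_z=\norm{(L-z)u}+(1+t_+)\norm u$. By \eqref{w2},
\[
(Au,u)\ge I(a-C\mu)\ge-\cO(1)\norm u^2.
\]
For $t<0$, taking the real part of $((L-z)u,u)$ now shows that
$|t|\norm u\lesssim R_z$. For $t\ge0$ the same bound is trivial. Hence
$\norm{(L-is)u}\lesssim R_z$, and Proposition \ref{propI} gives
$\norm u_{m^{2/3}}\lesssim R_z$.

The symbol of $L$ is in $S(m^2)$, so by \eqref{w1}
\[
|z|\,\norm u_{m^{-4/3}}\le\norm{(L-z)u}+\norm{Lu}_{m^{-4/3}}
\lesssim R_z+\norm u_{m^{2/3}}\lesssim R_z.
\]
We conclude by H\"older's inequality
$\norm u\le\norm u_{m^{2/3}}^{2/3}\norm u_{m^{-4/3}}^{1/3}$.
\end{proof}

\section{Limits of quasimodes for bounded $z$}\label{secL}

In this section we write $L=L_h$.

\begin{prop}\label{propL}
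Let $h_k\to0$ and $z_k\to z\in\C$. Suppose that $u_k\in\cS$,
$\norm{u_k}=1$ and $\norm{(L_{h_k}-z_k)u_k}\to0$. Then $z\in\Sigma$.
\end{prop}

\begin{proof}
By \eqref{key} the norms $\norm{u_k}_{m^{2/3}}$ are bounded. We have
$d\gtrsim\min(1,\dist(\cdot,\cC))$. So, if $1\le r\le h_k^{-1/2}$, then
$m\gtrsim r$ outside the balls of radius $r$ centered at the points
$h_k^{-1/2}\rho_j$, and the integral of $|Tu_k|^2$ outside these balls
is $\cO(r^{-4/3})$. Fix $r$ so that it is at most $1/2$ for large $k$.
(In particular $\cC$ is not empty.) After extracting a subsequence,
there is a fixed $j$ such that the ball centered at
$X_k=(x_k,\xi_k)=h_k^{-1/2}\rho_j$ carries a mass at least $1/(2N)$.

Put $w_k(y)=e^{-iy\cdot\xi_k}u_k(y+x_k)$. Then
$|Tw_k(X)|=|Tu_k(X+X_k)|$ and
\begin{equation}\label{eqk}
\norm{(\Op(f_k)-z_k)w_k}\to0,\qquad
f_k(X)=h_k^{-1}p(\rho_j+h_k^{1/2}X).
\end{equation}
Extracting again, we may assume that $w_k\to w$ weakly in $L^2$. Then
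$Tw_k\to Tw$ pointwise, with $|Tw_k|\le(2\pi)^{-n/2}$. By dominated
convergence $\int_{|X|\le r}|Tw|^2\,dX\ge1/(2N)$, so $w\ne0$.

The derivatives of $f_k-Q_j$ of order at most $2$ vanish at $0$. Those
of higher order are $\cO(h_k^{1/2}\seq X)$, by (H3) and because
$\lambda$ is Lipschitz. Thus $h_k^{-1/2}(f_k-Q_j)\in S(\seq X^4)$. For
$\psi\in\cS$, \eqref{w1} then shows that
$\Op(\bar f_k)\psi\to\Op(\bar Q_j)\psi$ in the norm of $L^2$. With
\eqref{eqk} this gives
\[
(w,(\Op(\bar Q_j)-\bar z)\psi)
=\lim_k\,(w_k,(\Op(\bar f_k)-\bar z_k)\psi)=0,
\]
which means that $P_jw=zw$.
\end{proof}

\section{The quadratic approximations}\label{secQ}

This section is needed only to obtain b) for every $C\ge1$, rather than
for large $C$. We first justify the energy estimate for eigenfunctions
which are only known to be in $L^2$.

\begin{lemma}\label{lemQ}
Let $K=\sum_k\Lambda_k^*\Lambda_k+iB_0$, where the finitely many
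$\Lambda_k$ have linear Weyl symbols and $B_0$ has a real quadratic
one. If $w\in L^2$ and $Kw=zw$ with $\Re z\le0$, then $\Lambda_kw=0$
for all $k$.
\end{lemma}

\begin{proof}
We use a Friedrichs regularization. Let $\chi\in C_0^\infty(\R^{2n})$
equal $1$ near $0$. For $0<\eps\le1$ put $\chi_\eps(X)=\chi(\eps X)$
and $w_\eps=\Op(\chi_\eps)w\in\cS$. Uniformly in $\eps$,
\[
\chi_\eps\in S(1),\qquad \eps^{-1}(1-\chi_\eps)\in S(\seq X),\qquad
\D\chi_\eps\in S(\seq X^{-1}).
\]
By \eqref{w1} and the density of $\cS$, the first two properties give
$w_\eps\to w$ in $L^2$. By \eqref{c1} and \eqref{w1}, the third shows
that $(K-z)w_\eps=[K,\Op(\chi_\eps)]w$ is bounded in $L^2$. It tends to
$0$ in $\cS'$, hence weakly in $L^2$. Consequently
\[
\sum_k\norm{\Lambda_kw_\eps}^2\le\Re((K-z)w_\eps,w_\eps)\to0,
\]
while $\Lambda_kw_\eps\to\Lambda_kw$ in $\cS'$.
\end{proof}

\begin{prop}\label{propQ}
Every $z\in\Sigma$ satisfies $\Re z>0$.
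\end{prop}

\begin{proof}
Let $P_jw=zw$ with $w\in L^2$ and $\Re z\le0$. Write $Q_j=a_0+ib_0$ and
$P_j=A_0+iB_0$ accordingly. The form $a_0\ge0$ is a sum of squares of
real linear forms, so Lemma \ref{lemQ} applies and gives $A_0w=0$.
Then $B_0w=-izw$, and therefore $[B_0,[B_0,A_0]]w=0$.

For quadratic symbols the relation $i[\Op(f),\Op(g)]=\Op(\{f,g\})$ is
exact. It follows that $\Op(a_0+\eps_0H_{b_0}^2a_0)w=0$. The symbol
here is the quadratic part of $p_1+\eps_0H_{p_2}^2p_1$ at $\rho_j$,
which is positive definite by (H1). It is thus the sum of the squares
of a basis of real linear forms. By Lemma \ref{lemQ} again, every
operator with linear symbol annihilates $w$. In particular $x_1w=0$, so
$w=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secP}

Recall that $P$ is conjugate to $hL$ by a unitary map preserving $\cS$.

\begin{proof}[Proof of a)]
If the assertion fails, there are $h_k\to0$, points $z_k\notin\Omega$
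with $|z_k|\le C$, and unit vectors $u_k\in\cS$ such that
$(L_{h_k}-z_k)u_k\to0$. A subsequence of $(z_k)$ converges, and its
limit is in $\Sigma$ by Proposition \ref{propL}. This is impossible,
since $\Omega$ is a neighborhood of $\Sigma$.
\end{proof}

\begin{proof}[Proof of b)]
It suffices to treat $C=1$. After replacing $z$ by $hz$, we have to
show that for small $h$
\begin{equation}\label{goal}
|z|^{1/3}\norm u\le C'\norm{(L-z)u}\qquad
\text{if }|z|\ge1,\ \Re z\le c|z|^{1/3}.
\end{equation}
Let $r_0=(4C_0)^3$. If $|z|\ge r_0$ and $c\le1/(4C_0)$, then
$C_0(1+(\Re z)_+)\le\frac12|z|^{1/3}$. So \eqref{key} gives
\eqref{goal} in this range, with the constant $2C_0$.

Next, there is $c_1\in(0,1]$ such that
\[
c_1\norm u\le\norm{(L-z)u}\qquad
\text{if }h\le c_1,\ 1\le|z|\le r_0,\ \Re z\le c_1.
\]
Indeed, if this failed for every $c_1=1/k$, Proposition \ref{propL}
would produce $z\in\Sigma$ with $|z|\ge1$ and $\Re z\le0$, contrary to
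Proposition \ref{propQ}. Hence \eqref{goal} holds with $c=c_1/(4C_0)$
and $C'=4C_0/c_1$.
\end{proof}

\section{The Kramers-Fokker-Planck case}\label{secFP}

We now prove Theorem \ref{mainFP}. We have $P_{\rm KFP}=P-\kappa h$,
where $\kappa=\gamma n/2$ and $P$ has the symbol
\[
p=\frac\gamma2(v^2+\eta^2)+i(v\cdot\xi-V'(x)\cdot\eta),
\]
with $(\xi,\eta)$ dual to $(x,v)$.

\step{The hypotheses.}
As in \cite{HSS}, we take $\lambda=\seq\theta$, where
$\theta=(V'(x),v,\xi,\eta)$, and compute
\begin{gather*}
H_{p_2}p_1=-\gamma(V'\cdot v+\xi\cdot\eta),\\
H_{p_2}^2p_1=\gamma\bigl(|V'|^2+\xi^2-V''v\cdot v
 -V''\eta\cdot\eta\bigr).
\end{gather*}
The derivatives of $\theta$ of positive order are bounded, $p$ and
$H_{p_2}p_1$ are quadratic forms in $\theta$, and $p_1$ is a quadratic
polynomial. This gives (H2) and (H3). Since $V''$ is bounded,
$p_1+\eps_0H_{p_2}^2p_1\sim|\theta|^2$ for small $\eps_0>0$. By the
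assumptions on $V$, the set $\cC=\{\theta=0\}$ is finite,
$|\theta|\sim\dist(\cdot,\cC)$ near $\cC$, and $|\theta|\sim\lambda$
outside each neighborhood of $\cC$. This gives (H1) and (H4).

\step{The shift by $\kappa h$.}
The quadratic approximations of $P_{\rm KFP}$ are
\[
P_j-\kappa=v\cdot\D_x-V''(x_j)x\cdot\D_v
+\frac\gamma2\sum_{k=1}^n(v_k+\D_{v_k})^*(v_k+\D_{v_k}),
\]
and their eigenvalues form the set $\Sigma-\kappa$. Part a) follows
from Theorem \ref{main} a) by translating $z$.

For b), note that \eqref{key} holds for $L-\kappa$ with a larger $C_0$,
and that Proposition \ref{propL} holds for $L-\kappa$ with
$\Sigma-\kappa$ in place of $\Sigma$. The proof in Section \ref{secP}
then applies, provided that $\Sigma-\kappa$ contains no $z\ne0$ with
$\Re z\le0$.

So let $(P_j-\kappa)w=zw$ with $0\ne w\in L^2$ and $\Re z\le0$. Lemma
\ref{lemQ} gives $(v_k+\D_{v_k})w=0$ for all $k$. Hence
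$w=f(x)e^{-v^2/2}$, and the equation reduces to
\[
(v\cdot\D_x-V''(x_j)x\cdot\D_v)w=zw.
\]
The left side is odd in $v$ and the right side is even, so $z=0$.
Theorem \ref{mainFP} follows.\qed

\end{document}
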